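\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\diam}{\operatorname{diam}}
\newcommand{\AH}{\mathcal{AH}_0}

\title{A uniform property $P_{naive}$ for acylindrically hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\begin{abstract}
Let $G$ be an acylindrically hyperbolic group with no non-trivial finite normal subgroup. We prove that a single free subgroup $F\leq G$ of rank two satisfies $\langle H,F\rangle=H*F$ for every subgroup $H$ that is not infinite cyclic, infinite dihedral, or itself a group of the same kind as $G$. In the cyclic and dihedral cases, $\langle H,\gamma\rangle=H*\langle\gamma\rangle$ for all $\gamma\in F$ outside one cyclic subgroup. A random subgroup can serve as $F$. We also address two questions of Abbott and Dahmani: subgroups that are elliptic in different non-elementary acylindrical actions always have a common ping-pong partner, yet every countable acylindrically hyperbolic group is the product of two such subgroups.
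\end{abstract}

A ping-pong argument usually begins with the opponents: one is given some elements or subgroups, and one builds an element adapted to them. In this note we show that, in an acylindrically hyperbolic group, the partner can be chosen first.

Call an element $\gamma$ of infinite order a \emph{partner} of a subgroup $H$ if $\langle H,\gamma\rangle=H*\langle\gamma\rangle$. Such an equality always means that the natural map from the free product is an isomorphism. Property $P_{naive}$, introduced by Bekka, Cowling and de la Harpe \cite{BCH} as a criterion for $C^*$--simplicity, asks that any finitely many cyclic subgroups have a common partner.

Let $\AH$ be the class of acylindrically hyperbolic groups \cite{O} with no non-trivial finite normal subgroup. After work on relatively hyperbolic groups \cite{AM} and on cubical groups \cite{KS}, Abbott and Dahmani \cite{AD} proved that every $G\in\AH$ has property $P_{naive}$. More generally, they found a common partner for finitely many subgroups that are elliptic in one non-elementary cobounded acylindrical action on a hyperbolic space. The strongest extension we know of is due to Abbott and Hull \cite{AH}, who only require the action to be non-elementary and to have a WPD element. Given an elliptic subgroup $H$, or a subgroup with quasi-convex orbits that satisfies a transversality condition, they show that a random subgroup $R$ satisfies $\langle H,R\rangle=H*R$. In all of these statements the partner, or the length of the random walk, depends on $H$.

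We remove this dependence, and we determine exactly which isomorphism types of subgroups always have a partner.

\begin{thm}\label{main}
Every $G\in\AH$ contains a free subgroup $F$ of rank two such that each subgroup $H\leq G$ with $H\notin\AH$ satisfies one of the following.
\begin{enumerate}
\item $\langle H,F\rangle=H*F$.
\item $H$ is infinite cyclic or infinite dihedral, and there is a cyclic subgroup $C_H\leq F$ such that every $\gamma\in F\setminus C_H$ is a partner of $H$.
\end{enumerate}
If $G$ is torsion-free, then moreover $\langle F,h\rangle=F*\langle h\rangle$ for every $h\in G\setminus F$.
\end{thm}

No isomorphism type in $\AH$ can be allowed for $H$, because a group has no partner inside itself. The exception in (2) cannot be avoided either. It occurs for cyclic subgroups of $F$, and if $t$ is a non-trivial torsion element and $f\in F\setminus\{1\}$, then $f$ is a partner of neither $\langle ft\rangle$ nor, when $t^2=1$, $\langle t,ftf^{-1}\rangle$.

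It follows that there are two elements of $G$ such that every cyclic subgroup has one of them as a partner. In general we obtain the following optimal bounds.

\begin{cor}\label{count}
Let $G\in\AH$, let $F$ be as in Theorem \ref{main}, and let $H_1,\dots,H_k$ be subgroups of $G$ that are not in $\AH$. Any set of $k+1$ pairwise non-commuting elements of $F$ contains a common partner of the $H_i$. If $G$ is equipped with a finite generating set, there is a common partner of length at most $c(1+\log k)$, where $c$ does not depend on $k$ or on the $H_i$.
\end{cor}

Bounds of the same order for the related problem of avoiding mixed equations are due to Bradford and Sisto \cite{BS}.

We deduce Theorem \ref{main} from a statement about actions. All our hyperbolic spaces are geodesic and all actions are isometric. An action is \emph{non-elementary} if there are two loxodromic elements with disjoint pairs of fixed points at infinity. A loxodromic element $g$ is \emph{WPD} if, for some (equivalently any) point $o$ and every $\epsilon>0$, there is $n$ such that only finitely many elements move both $o$ and $g^no$ by at most $\epsilon$. In an acylindrical action every loxodromic element is WPD. We call a non-trivial free subgroup $F\leq G$ a \emph{universal partner} for an action of $G$ if the following hold.
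\begin{enumerate}[label=(\alph*)]
\item $\langle H,F\rangle=H*F$ whenever $H\leq G$ contains no loxodromic WPD element, and whenever $H$ has a non-trivial finite normal subgroup.
\item If $H\not\leq F$ is infinite cyclic or infinite dihedral, there is $f_H\in F\setminus\{1\}$ such that $\langle H,L\rangle=H*L$ for every subgroup $L\leq F$ with $f_H\notin L$.
\item For every $h\in G\setminus F$ there is $h'\in Fh$ such that $\langle F,h\rangle=F*\langle h'\rangle$.
\end{enumerate}
In particular, $F$ plays ping-pong with all elliptic subgroups at once.

\begin{thm}\label{generic}
Let $G\in\AH$ have a non-elementary action with a loxodromic WPD element on a hyperbolic space. Let $w_1,\dots,w_r$, with $r\geq1$, be independent random walks of length $n$ driven by permissible measures. With probability tending to $1$ as $n\to\infty$, they freely generate a universal partner for this action.
\end{thm}

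Permissible measures are recalled in Section \ref{sec:random}; the uniform measure on a finite symmetric generating set is one. For elliptic and for cyclic subgroups, Theorem \ref{generic} reverses the order of the quantifiers in \cite[Corollaries 1.2 and 1.4]{AH}. For instance, if $G$ is torsion-free, a random element $w$ generates a free group of rank two with \emph{every} $h\notin\langle w\rangle$.

For the proof, we take a subgroup $F$ generated by small cancellation elements, and project the space to the tree spanned by an orbit of $F$. Every element outside $F$ then has north-south dynamics on the projections, with constants that do not depend on the element. This is a form of the Behrstock inequality, as used in \cite{BBF} and \cite{DGO}. The key point is that the projection of a subgroup is small unless the subgroup contains a WPD element whose axis runs along the tree. In (c), a long overlap with the tree is removed by a Nielsen move, in the spirit of \cite{D}.

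Abbott and Dahmani ask two questions about subgroups that are elliptic in different actions \cite[end of \S2]{AD}. When do they have a common partner, and when are they elliptic in a single action? Following \cite{HO}, call a subgroup \emph{small} if it has bounded orbits in some non-elementary acylindrical action on a hyperbolic space. Proper hyperbolically embedded subgroups of an acylindrically hyperbolic group are small \cite[\S5]{O}. The answer to the first question is ``always''.

\begin{thm}\label{several}
Given finitely many non-elementary actions of $G\in\AH$ on hyperbolic spaces, each with a loxodromic WPD element, some free subgroup of rank two is a universal partner for all of them. In particular, any finitely many small subgroups of $G$ have a common partner.
\end{thm}

The last sentence can also be obtained by combining \cite{AH} with Lemma \ref{measure} below. For the second question, no countable group gives an unconditional positive answer.

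\begin{thm}\label{product}
Every countable acylindrically hyperbolic group $G$ has two small subgroups $H_1,H_2$ such that $G=H_1H_2$. Consequently, every isometric action of $G$ in which $H_1$ and $H_2$ have bounded orbits has bounded orbits.
\end{thm}

\section{Projections to a tree}\label{sec:tree}

In this section $G$ acts on a geodesic space $X$ whose triangles are $\delta$--thin, with $\delta>0$, and $o\in X$ is a base point. We write $B(x,\rho)$ for closed balls.

Let $w_1,\dots,w_r\in G$, and choose geodesics $\sigma_i=[o,w_io]$. For $\Lambda\geq\Delta\geq\delta$, we say that the tuple satisfies $SC(\Delta,\Lambda)$ if every $\sigma_i$ has length at least $\Lambda$, and if a subsegment of $\sigma_i$ of length $\Delta$ lies in the closed $2\delta$--neighborhood of $g\sigma_j$, with $g\in G$, only when $g=1$ and $i=j$. We set
$$F=\langle w_1,\dots,w_r\rangle,\qquad T=\bigcup_{f\in F}\bigcup_{i=1}^r f\sigma_i,\qquad \beta(x)=d(x,T),$$
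and we call the segments $f\sigma_i$ the \emph{edges} of $T$.

\begin{lemma}\label{tree}
There is an absolute constant $C$ such that, if $SC(\Delta,C\Delta)$ holds, then $F$ is free on the $w_i$ and its orbit map is a quasi-isometric embedding. Moreover, there are an $F$--equivariant closest point projection $\pi\colon X\to T$ and a number $\theta>0$ with the following properties.
\begin{enumerate}[label=\textup{(T\arabic*)}]
\item $d(x,fx)\geq100\theta$ for all $x\in X$ and $f\in F\setminus\{1\}$.
\item If $d(\pi x,\pi y)>\theta$, then $d(x,y)\geq\beta(x)+\beta(y)+d(\pi x,\pi y)-\theta$.
\item $\diam\pi(gT)\leq\theta$ for all $g\in G\setminus F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Lambda=C\Delta$ with $C$ large. We write $O(\Delta)$ for a quantity bounded by an absolute multiple of $\Delta$, the multiple being independent of $C$. Recall that $\delta\leq\Delta$.

The $2r$ segments $\sigma_i$ and $w_i^{-1}\sigma_i$ all issue from $o$. If the far endpoints of two of them had Gromov product at least $\Delta$ at $o$, their initial subsegments of length $\Delta$ would be $\delta$--close. The hypothesis forbids this, since $w_i\neq1$. So a reduced word of length $m$ in the $w_i^{\pm1}$ labels a path of $m$ edges, with vertices $z_0=o,z_1,\dots,z_m$ such that $(z_{j-1}\cdot z_{j+1})_{z_j}<\Delta$. The local-to-global principle (for instance \cite[Lemma 3.7]{Go}) gives $(z_i\cdot z_k)_{z_j}=O(\Delta)$ for all $i<j<k$. Hence $[z_0,z_m]$ is a concatenation of $m$ subsegments, each of length at least $\Lambda-O(\Delta)$ and at Hausdorff distance $O(\Delta)$ from the corresponding edge.

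Thus $F$ is free on the $w_i$ and quasi-isometrically embedded. For $f\neq1$ we have $n(\Lambda-O(\Delta))\leq d(o,f^no)\leq 2d(o,x)+n\,d(x,fx)$ for all $n\geq1$, and so
\begin{equation}\label{disp}
d(x,fx)\geq\Lambda-O(\Delta)\qquad\text{for all }x\in X.
\end{equation}
In particular $F$ acts freely on $X$. A bounded set meets only finitely many edges, so closest points on $T$ exist, and they can be chosen equivariantly.

Any two points of $T$ lie on an $F$--translate of one of the above paths. Therefore $T$ is $O(\Delta)$--quasi-convex, and every geodesic $\eta$ with endpoints in $T$ has the following property.
\begin{quote}
$(*)$ Each subsegment of $\eta$ of length $M\leq\Lambda/2$ contains a subsegment of length at least $M/2-O(\Delta)$ that lies within $O(\Delta)$ of a single edge.
\end{quote}
By the standard estimate for projections to quasi-convex sets \cite[Chapter 10]{CDP}, (T2) holds as soon as $\theta$ exceeds some $O(\Delta)$. Moreover, when $d(\pi x,\pi y)$ exceeds this bound, $[\pi x,\pi y]$ lies within $O(\Delta)$ of $[x,y]$.

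Now let $g\notin F$ and $x,y\in gT$, and put $M=\min\{d(\pi x,\pi y),\Lambda/2\}$. We claim that $M=O(\Delta)$, and we may assume that $[\pi x,\pi y]$ lies within $O(\Delta)$ of $[x,y]$. Apply $(*)$ to $[\pi x,\pi y]$ in $T$, and then to the corresponding part of $[x,y]$ in $gT$. We obtain a subsegment of an edge $f\sigma_i$, of length at least $M/4-O(\Delta)$, whose endpoints are within $O(\Delta)$ of a segment $gf'\sigma_j$, where $f,f'\in F$. After removing $O(\Delta)$ from each end, it lies in the $2\delta$--neighborhood of $gf'\sigma_j$, by thinness of quadrilaterals. As $f^{-1}gf'\neq1$, what remains is shorter than $\Delta$. This proves the claim. Since $C$ is large, it follows that $d(\pi x,\pi y)=O(\Delta)$.

So (T2) and (T3) hold with $\theta$ an absolute multiple of $\Delta$. For $C$ large enough, (T1) follows from \eqref{disp}.
\end{proof}

Until the end of Section \ref{sec:pingpong} we assume $SC(\Delta,C\Delta)$. For $g\in G\setminus F$ we set
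$$p(g)=\pi(go),\qquad \ell(g)=d\big(p(g),p(g^{-1})\big).$$

\begin{lemma}\label{malnormal}
The subgroup $F$ is malnormal in $G$, and its non-trivial elements are loxodromic and WPD.
\end{lemma}

\begin{proof}
If $g\notin F$, then $F\cap gFg^{-1}$ preserves $\pi(gT)$, so it is trivial by (T1) and (T3).

An element $f\in F\setminus\{1\}$ is loxodromic by Lemma \ref{tree}. Given $\epsilon$, choose $n$ with $d(o,f^no)>4\epsilon+\theta$, and let $k$ move both $o$ and $f^no$ by at most $\epsilon$. Then $\pi(ko)$ and $\pi(kf^no)$ are within $2\epsilon$ of $o$ and $f^no$ respectively, so $k\in F$ by (T3). Only finitely many elements of $F$ move $o$ by at most $\epsilon$.
\end{proof}

\begin{lemma}[North-south dynamics]\label{NS}
Let $g\in G\setminus F$ and $x\in X$. If $d(\pi x,p(g^{-1}))>3\theta$, then
$$\beta(gx)>\beta(x)+\theta\qquad\text{and}\qquad d(\pi(gx),p(g))\leq3\theta.$$
\end{lemma}

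\begin{proof}
The point $y=g^{-1}\pi(gx)$ lies in $g^{-1}T$, so $d(\pi y,p(g^{-1}))\leq\theta$ by (T3). Hence $d(\pi x,\pi y)>2\theta$, and (T2) gives $\beta(gx)=d(x,y)>\beta(x)+\theta$. If the second inequality failed, the same argument applied to $g^{-1}$ and $gx$ would give $\beta(x)>\beta(gx)+\theta$.
\end{proof}

\begin{lemma}\label{powers}
Let $g\in G\setminus F$ satisfy $\ell(g)>6\theta$. For all $n\geq1$ we have $\pi(g^{\pm n}o)\in B(p(g^{\pm1}),3\theta)$ and $\beta(g^{\pm n}o)\geq(n-1)\theta$. In particular $g$ is loxodromic.
\end{lemma}

\begin{proof}
The balls $B(p(g),3\theta)$ and $B(p(g^{-1}),3\theta)$ are disjoint, so both assertions follow from Lemma \ref{NS} by induction on $n$. Finally, $d(o,g^no)\geq\beta(g^no)$.
\end{proof}

We can now describe the elements for which $\ell$ is large.

\begin{prop}\label{long}
Let $g\in G\setminus F$ satisfy $\ell(g)>20\theta$, and put $u=p(g)$ and $v=p(g^{-1})$.
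\begin{enumerate}
\item The element $g$ is loxodromic and WPD.
\item If $k\neq1$ commutes with a non-trivial power of $g$, then $k\notin F$, one of the points $p(k),p(k^{-1})$ lies in $B(u,7\theta)$, and the other lies in $B(v,7\theta)$. In particular $\ell(k)\geq\ell(g)-14\theta$, and $k$ has infinite order.
\item If $k$ is an involution with $kgk^{-1}=g^{-1}$, then $p(k)\in B(u,7\theta)\cup B(v,7\theta)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $U=\pi^{-1}B(u,4\theta)$ and $V=\pi^{-1}B(v,4\theta)$. By (T2), if $d(x,y)<\beta(x)$ then $d(\pi x,\pi y)\leq\theta$. So by Lemma \ref{powers}, for every $\epsilon>0$ and all large $n$,
\begin{equation}\label{far}
B(g^no,\epsilon)\subset U\qquad\text{and}\qquad B(g^{-n}o,\epsilon)\subset V.
\end{equation}

\emph{Claim. Suppose that $k\neq1$, that $x,kx\in U$, and that $y,ky\in V$. Then $k$ satisfies the conclusions of (2), and $|\beta(kx)-\beta(x)|>\theta$.}

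If $k$ were in $F$, it would move $\pi x$ by at most $8\theta$, contrary to (T1). By Lemma \ref{NS}, either $p(k^{-1})$ is within $3\theta$ of $\pi x$, or $p(k)$ is within $3\theta$ of $\pi(kx)$. So one of these two points lies in $B(u,7\theta)$. Using $y$, we see that one of them lies in $B(v,7\theta)$, which is disjoint from $B(u,7\theta)$. Thus $\ell(k)\geq\ell(g)-14\theta>6\theta$, and $k$ has infinite order by Lemma \ref{powers}. If $p(k^{-1})\in B(v,7\theta)$, then $d(\pi x,p(k^{-1}))>3\theta$, and Lemma \ref{NS} gives $\beta(kx)>\beta(x)+\theta$. Otherwise the same argument applies to $k^{-1}$ and $kx$. The claim is proved.

(1) Fix $\epsilon$, take $n$ as in \eqref{far}, and let $k_1\neq k_2$ both move $g^no$ and $g^{-n}o$ by at most $\epsilon$. The claim, with $k=k_2k_1^{-1}$, $x=k_1g^no$ and $y=k_1g^{-n}o$, shows that $\beta(k_1g^no)$ and $\beta(k_2g^no)$ differ by more than $\theta$. Both numbers are within $\epsilon$ of $\beta(g^no)$, so there are only finitely many such elements. Conjugating by $g^n$ gives the WPD condition.

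(2) If $k$ commutes with $g^m$, where $m\geq1$, then it moves every point $g^{mn}o$, $n\in\mathbb Z$, by exactly $d(o,ko)$. By \eqref{far}, the claim applies to $x=g^{mn}o$ and $y=g^{-mn}o$ for large $n$.

(3) As $F$ is torsion-free, $k\notin F$. We have $d(kg^no,g^{-n}o)=d(ko,o)$, so for large $n$ the point $x=g^no$ satisfies $x\in U$ and $kx\in V$. By Lemma \ref{NS}, the point $p(k)=p(k^{-1})$ is within $3\theta$ of $\pi x$ or of $\pi(kx)$.
\end{proof}

\section{One partner for all subgroups}\label{sec:pingpong}

For a subgroup $H\leq G$ with $H\cap F=\{1\}$, we write $P_H=\{p(h)\mid h\in H\setminus\{1\}\}$.

\begin{lemma}\label{pingpong}
Let $H\cap F=\{1\}$ and $L\leq F$. If $d(a,fb)>6\theta$ for all $a,b\in P_H$ and all $f\in L\setminus\{1\}$, then $\langle H,L\rangle=H*L$.
\end{lemma}

\begin{proof}
We may assume that $H$ is non-trivial. Let $W$ be the non-empty set of points $x$ such that $\pi x\in B(b,3\theta)$ for some $b\in P_H$. Take $x\in W$, $f\in L\setminus\{1\}$ and $h\in H\setminus\{1\}$. By hypothesis $d(\pi(fx),p(h^{-1}))>3\theta$. So Lemma \ref{NS} gives $hfx\in W$ and $\beta(hfx)>\beta(fx)=\beta(x)$. Consequently a product $h_1f_1\cdots h_nf_n$ of $n\geq1$ such pairs strictly increases $\beta$ on $W$, and is non-trivial in $G$. Every element of the abstract free product $H*L$ is conjugate either to such a product or into a factor.
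\end{proof}

\begin{lemma}\label{short}
If $H\cap F=\{1\}$ and $\ell(h)\leq35\theta$ for all $h\in H\setminus\{1\}$, then $\langle H,F\rangle=H*F$.
\end{lemma}

\begin{proof}
Suppose that $d(p(h_1),p(h_2))>73\theta$ for some $h_1,h_2\in H\setminus\{1\}$. Then $d(p(h_1^{-1}),p(h_2^{-1}))>3\theta$. Apply Lemma \ref{NS} to $h_1$ and the point $h_2^{-1}o$, and then to $h_2$ and the point $h_1^{-1}o$. We find that $p(h_1h_2^{-1})$ is within $3\theta$ of $p(h_1)$, and that $p(h_2h_1^{-1})$ is within $3\theta$ of $p(h_2)$. So $\ell(h_1h_2^{-1})>67\theta$, a contradiction.

Hence $\diam P_H\leq73\theta$. By (T1), $d(a,fb)\geq27\theta$ for all $a,b\in P_H$ and $f\in F\setminus\{1\}$, and Lemma \ref{pingpong} applies.
\end{proof}

\begin{thm}\label{universal}
If $w_1,\dots,w_r$ satisfy $SC(\Delta,C\Delta)$, then they freely generate a universal partner for the action of $G$ on $X$.
\end{thm}

\begin{proof}
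(a) Suppose that $\langle H,F\rangle\neq H*F$. By Lemma \ref{short}, $H$ contains an element $g$ such that either $g\in F\setminus\{1\}$, or $g\notin F$ and $\ell(g)>20\theta$. By Lemma \ref{malnormal} in the first case and Proposition \ref{long} in the second, $g$ is loxodromic and WPD, and the centralizers of its non-trivial powers are torsion-free. A finite normal subgroup of $H$ is centralized by such a power, so it is trivial.

(b) Let $H\not\leq F$ be infinite cyclic or infinite dihedral. All infinite cyclic subgroups of $H$ are normal in $H$, so $H\cap F=\{1\}$ by malnormality. If $\ell\leq20\theta$ on $H\setminus\{1\}$, then $\langle H,F\rangle=H*F$ by Lemma \ref{short}, and any choice of $f_H$ works.

Otherwise, take $g\in H$ with $\ell(g)>20\theta$, and put $u=p(g)$ and $v=p(g^{-1})$. Each non-trivial element of $H$ either commutes with $g$ or is an involution that inverts $g$. So Proposition \ref{long} gives $P_H\subset B(u,7\theta)\cup B(v,7\theta)$. Consider a subgroup $L\leq F$ such that
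\begin{equation}\label{avoid}
d(fu,v)>20\theta\qquad\text{for all }f\in L.
\end{equation}
Using \eqref{avoid} for $f$ and $f^{-1}$, together with (T1), we see that $\{u,v\}$ and $\{fu,fv\}$ are more than $20\theta$ apart for every $f\in L\setminus\{1\}$. Lemma \ref{pingpong} then gives $\langle H,L\rangle=H*L$. By (T1), at most one $f\in F$ satisfies $d(fu,v)\leq20\theta$, and it is not the identity. We take this element as $f_H$ if it exists, and we choose $f_H$ arbitrarily if not.

(c) Let $h\notin F$, $u=p(h)$ and $v=p(h^{-1})$. If \eqref{avoid} holds for $L=F$, then $\ell(h)>20\theta$. In this case the proof of (b), with $H=\langle h\rangle$ and $g=h$, shows that $h'=h$ works.

Otherwise $d(fu,v)\leq20\theta$ for some $f\in F$, and we set $h'=fh$. Then $p(h')=fu$, while $p(h'^{-1})$ and $v$ both lie in $\pi(h^{-1}T)$. So $\ell(h')\leq21\theta$. By malnormality $\langle h'\rangle\cap F=\{1\}$. If a non-trivial element $g\in\langle h'\rangle$ had $\ell(g)>35\theta$, then Proposition \ref{long}(2) would give $\ell(h')>21\theta$. Hence Lemma \ref{short} applies to $\langle h'\rangle$, and $\langle F,h\rangle=\langle F,h'\rangle=F*\langle h'\rangle$.
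\end{proof}

\section{Random partners}\label{sec:random}

Let $G\in\AH$ act on a hyperbolic space $X$. A probability measure on $G$ is \emph{permissible} \cite{AH} if the following hold. Its support $\Sigma$ is countable and $\Sigma o$ is bounded. The semigroup generated by $\Sigma$ is a subgroup that acts non-elementarily, contains a loxodromic WPD element, and normalizes no non-trivial finite subgroup of $G$.

We use the following estimates. They come from work of Maher and Tiozzo \cite{MT1,MT2} and of Maher and Sisto \cite{MS}, who used such estimates to show that random subgroups are hyperbolically embedded.

\begin{thm}[{\cite[Theorem 2.10, Lemmas 2.13 and 2.14]{AH}}]\label{matching}
Let $w_1,\dots,w_r$ be independent random walks of length $n$ driven by permissible measures, and let $\sigma_i=[o,w_io]$. There are $D,K_0>0$ such that, for every $\epsilon>0$ and $K\geq K_0$, the following hold with probability tending to $1$.
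\begin{enumerate}
\item Each $\sigma_i$ has length at least $Dn$.
\item No $g\neq1$ sends a subsegment of $\sigma_i$ of length $\epsilon n$ into the $K$--neighborhood of $\sigma_i$.
\item If $i\neq j$, no $g\in G$ sends a subsegment of $\sigma_i$ within Hausdorff distance $K$ of a subsegment of $\sigma_j$, both subsegments having length at least $\epsilon n$.
\end{enumerate}
\end{thm}

In \cite{AH}, item (2) is phrased for one subsegment at a time. The form above follows by cutting $\sigma_i$ into a bounded number of pieces.

\begin{proof}[Proof of Theorem \ref{generic}]
Let $C$ be as in Lemma \ref{tree}. Take $\epsilon=D/(2C)$, $K=\max\{K_0,10\delta\}$ and $\Delta=2\epsilon n$. A segment of length $\Delta$ in the $2\delta$--neighborhood of a geodesic is within Hausdorff distance $K$ of a subsegment of that geodesic of length at least $\Delta-4\delta$. So for large $n$, the conclusions of Theorem \ref{matching} imply $SC(\Delta,C\Delta)$. We conclude by Theorem \ref{universal}.
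\end{proof}

\begin{lemma}\label{measure}
Given finitely many actions as in Theorem \ref{several}, some finitely supported measure is permissible for all of them.
\end{lemma}

\begin{proof}
Choose a finite symmetric set $\Sigma\subset G$ that contains, for each action, a loxodromic WPD element and two loxodromic elements with disjoint fixed point sets. Among the finite subgroups of $G$ normalized by $\langle\Sigma\rangle$ there is a largest one, $K_\Sigma$ (see \cite[\S2.3]{AH} and \cite[Lemma 5.5]{H}). If $K_\Sigma\neq\{1\}$, then some $g\in G$ does not normalize it, and adding $g^{\pm1}$ to $\Sigma$ replaces $K_\Sigma$ by a proper subgroup. After finitely many steps $K_\Sigma=\{1\}$, and the uniform measure on $\Sigma$ is permissible for every action.
\end{proof}

\begin{proof}[Proof of Theorem \ref{several}]
Apply Theorem \ref{generic} to each action, with $r=2$ and the measure of Lemma \ref{measure}. For large $n$, the finitely many resulting events occur together with positive probability. The last assertion follows from (a).
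\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{several}, there is a universal partner $F$ of rank two for some non-elementary acylindrical action of $G$. Let $H\notin\AH$ and suppose that (1) fails. By (a), $H$ contains a loxodromic WPD element and has no non-trivial finite normal subgroup. A group with a loxodromic WPD element is virtually cyclic or acylindrically hyperbolic \cite[Theorem 1.2]{O}. So $H$ is infinite and virtually cyclic, and hence isomorphic to $\mathbb Z$ or $D_\infty$.

If $H\not\leq F$, let $C_H$ be the centralizer of $f_H$ in $F$, which is cyclic. For $\gamma\in F\setminus C_H$ we have $f_H\notin\langle\gamma\rangle$, so $\gamma$ is a partner of $H$ by (b). If $H\leq F$, let $C_H$ be the centralizer of $H$ in $F$. This works because two non-commuting elements of a free group freely generate a free group.

Finally, suppose that $G$ is torsion-free and $h\notin F$. The element $h'=fh$ given by (c) has infinite order, so it extends a basis of $F$ to a free basis of $\langle F,h\rangle$. Replacing $h'$ by $h=f^{-1}h'$ gives another free basis.
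\end{proof}

\begin{proof}[Proof of Corollary \ref{count}]
For each $i$, the elements of $F$ that are not partners of $H_i$ lie in a cyclic subgroup. This subgroup contains at most one of the $k+1$ given elements, which proves the first assertion. The $2^m$ positive words of length $m$ in a basis of $F$ are pairwise non-commuting. Taking $m=\lfloor\log_2k\rfloor+1$ proves the second.
\end{proof}

Both bounds are sharp. No elements $\gamma_1,\dots,\gamma_k$ include a common partner of $\langle\gamma_1\rangle,\dots,\langle\gamma_k\rangle$. Likewise, the cyclic subgroups generated by the elements of the ball of radius $\rho$ have no common partner in that ball, and their number is at most exponential in $\rho$.

\section{Simultaneous ellipticity}

We begin with the example on which Theorem \ref{product} is modeled. Let $G$ be free on $a,b,x_1,x_2,\dots$. List its elements as $g_1,g_2,\dots$, with repetitions, so that $g_n\in\langle a,b,x_1,\dots,x_{n-1}\rangle$. Put $H_1=\langle g_nx_n\mid n\geq1\rangle$ and $H_2=\langle x_n\mid n\geq1\rangle$. Then $G=H_1*\langle a,b\rangle=H_2*\langle a,b\rangle$ and $G=H_1H_2$. Thus even two hyperbolically embedded subgroups need not be elliptic in a common non-elementary action.

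In a general group, the free letters $x_n$ will be replaced by small cancellation words. We write $\{E_i\}\hookrightarrow_h(G,Z)$ if the finite collection $\{E_i\}$ is hyperbolically embedded in $G$ with respect to $Z$, and we use three known results.

\begin{enumerate}[label=(\Alph*)]
\item We have $\{E_i\}\hookrightarrow_h(G,Z)$ if and only if $G$ has a presentation relative to $Z$ and $\{E_i\}$ with the following properties: the relators have bounded length, they involve only finitely many letters from the $E_i$, and a linear relative isoperimetric inequality holds \cite[Theorem 4.24]{DGO}.
\item If $\{E_i\}\hookrightarrow_h(G,Z)$, then $Z$ can be enlarged so that this remains true and the action on the hyperbolic Cayley graph for $Z\sqcup\bigsqcup_iE_i$ is acylindrical \cite[Theorem 5.4]{O}.
\item Suppose that a group $\Gamma$ acts acylindrically on its hyperbolic Cayley graph for a generating set $\mathcal A$. Suppose that $S\leq\Gamma$ acts non-elementarily and normalizes no non-trivial finite subgroup of $\Gamma$. Given $t_1,\dots,t_m\in\Gamma$, there are $s_1,\dots,s_m\in S$ such that the quotient of $\Gamma$ by the relations $t_i=s_i$ acts acylindrically and non-elementarily on a hyperbolic Cayley graph whose generating set contains the image of $\mathcal A$. This is \cite[Theorem 7.1]{H}; the form of the relations is given in its proof. See also \cite[Theorem 3.6]{HO}.
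\end{enumerate}

Adding free letters and then removing them with (C) is a device of Hull and Osin \cite{HO}. Infinite families of small cancellation relators of bounded length are used in \cite{MO,CIOS}.

Let $G\in\AH$ be countable. It has a hyperbolically embedded free subgroup of rank three \cite[Theorem 6.14]{DGO}; let $S=\langle s,t\rangle$ be a free factor of rank two in this subgroup. By \cite[Proposition 4.35]{DGO}, $S$ is hyperbolically embedded in $G$, and $\{\langle s\rangle,\langle t\rangle\}\hookrightarrow_h(G,Z)$ for some symmetric set $Z$. As $S\neq G$, it is small. Adding $s^{\pm1}$ and $t^{\pm1}$ to $Z$, we may assume that $Z$ generates $G$ \cite[Corollary 4.27]{DGO}.

Enumerate $G$ without repetitions as $g_0=1,g_1,g_2,\dots$, in such a way that for each $n\geq1$ we have $g_n=z_ng_{n'}$ with $z_n\in Z$ and $n'<n$. In $\Gamma=G*\langle a\rangle*\langle b\rangle$, where $a$ and $b$ have infinite order, define
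$$W_n=\prod_{j=50n+1}^{50n+50}a^jb^j,\qquad y_0=1,\qquad y_n=z_ny_{n'}W_n\quad(n\geq1),$$
and let $Y=\langle y_n\mid n\geq1\rangle$. By induction $y_n\in g_n\langle a,b\rangle$, and so
\begin{equation}\label{cover}
G\subset Y\langle a,b\rangle.
\end{equation}

\begin{lemma}\label{ladder}
We have $\{\langle s\rangle,\langle t\rangle\}\hookrightarrow_h(\Gamma,Z\cup Y\cup\langle a\rangle\cup\langle b\rangle)$.
\end{lemma}

\begin{proof}
Let $\widetilde Y$ be the free group on symbols $y_1,y_2,\dots$. By Tietze transformations, $\Gamma$ is the quotient of $Q=G*\widetilde Y*\langle a\rangle*\langle b\rangle$ by the relators $R_n=y_n^{-1}z_ny_{n'}W_n$, where $y_0$ is omitted. Each $R_n$ has $102$ or $103$ syllables. A syllable in $\langle a\rangle$ or $\langle b\rangle$ occurs at most once among all the $R_n^{\pm1}$, so it cannot be an interior syllable of a piece. Hence pieces have at most $5$ syllables, and the symmetrized set of relators satisfies $C'(1/12)$ over the free product $Q$.

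By Greendlinger's lemma \cite[Theorem V.9.3]{LS}, the normal form of a non-trivial element of $\ker(Q\to\Gamma)$ contains more than three quarters of a cyclically reduced conjugate of some $R_n^{\pm1}$. In particular it contains $70$ consecutive full syllables of a cyclic permutation of $R_n^{\pm1}$. It also follows that the factors of $Q$ embed in $\Gamma$ and intersect trivially there.

Take a relative presentation of $G$ as in (A), with isoperimetric constant $A\geq1$, and call its letters \emph{old}. Add as \emph{new} letters the non-trivial elements of $\widetilde Y$, $\langle a\rangle$ and $\langle b\rangle$. Add as relators the multiplication tables of these three groups and the words $R_n$, with $z_n$ read as a letter of $Z$. This is a relative presentation of $\Gamma$ whose relators have bounded length and involve finitely many letters from $\langle s\rangle$ and $\langle t\rangle$. By (A), it remains to prove a linear isoperimetric inequality.

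Define the weight of a word to be the number of its old letters plus twice the number of its new letters. Let $w$ be a non-empty word that is trivial in $\Gamma$. We show that its weight can be lowered by some $e\geq1$ using at most $Ae$ relators. By induction, the relative area of $w$ is then at most $2A|w|$.

If two adjacent new letters belong to the same factor, we merge or cancel them, using one relator. If a non-empty maximal subword $u$ of old letters is trivial in $G$, we delete it, using at most $A|u|$ relators. In the remaining case, $w$ spells the normal form of a non-trivial element of $Q$, so it contains $70$ consecutive syllables of a cyclic permutation of some $R_n^{\pm1}$. At most one of these syllables lies in $G$. Let $u$ be the subword that spells it, or the empty word if there is none. We replace $u$, if it is non-empty, by the letter $z_n^{\pm1}$. We then replace the $70$ letters by the inverse of the rest of the relator, which has at most $33$ letters. This uses at most $A(|u|+1)+1$ relators, and lowers the weight by at least $|u|+2\cdot69-2\cdot33=|u|+72$.
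\end{proof}

\begin{proof}[Proof of Theorem \ref{product}]
The quotient of $G$ by its maximal finite normal subgroup is in $\AH$ \cite[Lemma 5.10]{H}, and preimages of its small subgroups are small. So we may assume that $G\in\AH$, and use the notation above.

By Lemma \ref{ladder} and (B), $\Gamma$ acts acylindrically on a hyperbolic Cayley graph whose generating set $\mathcal A$ contains $Y$, and which witnesses that $\{\langle s\rangle,\langle t\rangle\}$ is hyperbolically embedded. For large $m$, the powers of the two-letter word $s^mt^m$ label uniform quasi-geodesics in this graph \cite[Lemma 4.21]{DGO}. Thus $S$ contains a loxodromic element. Since $S$ is not virtually cyclic, it acts non-elementarily \cite[Theorem 1.1]{O}.

A finite subgroup of $\Gamma$ normalized by $S$ is centralized by a non-trivial element of $S$. It therefore lies in the free factor $G$, and then in $S$, since $S$ is almost malnormal in $G$ \cite[Proposition 4.33]{DGO}. So it is trivial.

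We can now apply (C) to $a$ and $b$. The quotient of $\Gamma=G*\langle a\rangle*\langle b\rangle$ by relations $a=s_1$ and $b=s_2$, with $s_1,s_2\in S$, is $G$ itself, and the quotient map $\phi$ is the identity on $G$. Hence $G$ acts acylindrically and non-elementarily on a hyperbolic Cayley graph whose generating set contains $H_1=\phi(Y)$. So $H_1$ is small. Applying $\phi$ to \eqref{cover} gives $G=H_1S$, and we take $H_2=S$.

Finally, $d(o,h_1h_2o)\leq d(o,h_1o)+d(o,h_2o)$ in any isometric action, which gives the last assertion.
\end{proof}

When $G\in\AH$, the proof makes $H_2$ hyperbolically embedded, but it makes no such claim about $H_1$. The example at the start of this section has two hyperbolically embedded factors, but it is not finitely generated. We do not know whether two proper hyperbolically embedded subgroups of a finitely generated acylindrically hyperbolic group are always elliptic in a common non-elementary acylindrical action. By Theorem \ref{several}, the answer does not affect the existence of a common partner.

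\end{document}
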